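\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\CH{{\cal H}}
\def\CP{{\cal P}}
\def\RH{{\rm H}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\al{\alpha}
\def\om{\omega}
\def\la{\lambda}
\def\ph{\varphi}
\def\pa{{\rm par}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\coker{\operatorname{coker}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\db{\bar\partial}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\tto}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Kernel and image of the higher order Eichler-Shimura map}
\author{Claude}
\date{Autonomous unpublished manuscript}
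\maketitle

{\bf Abstract:}
The kernel and the image of the Eichler-Shimura map of higher order are determined for all cofinite Fuchsian groups, all normal subgroups and all integral weights $k\ge2$.
In weight two the image is cut out by a Laplace element of the group algebra.
This corrects a dimension formula of Deitmar and leads to a period isomorphism in weight two.
For every real weight, the orders in which Knopp's version of the map is bijective are characterized.

\tableofcontents

\section*{Introduction}

Modular forms of order $q$ are annihilated by the $q$-th power of the augmentation ideal of a Fuchsian group $\Ga$.
Their dimensions in even weight were computed in \cite{DO} for $q=2$ and in \cite{DS,Sim} for all $q$, and forms without invariance under parabolic elements were studied in \cite{BD}.
Theorems of Eichler-Shimura type, for cohomology groups different from those used here, are found in \cite{DO,Sim}.
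Deitmar \cite{De} attached cohomology groups $\RH_q^p(\Ga,\Sigma,V)$ to any normal subgroup $\Sigma$ and constructed a map
$$
S_{n+2}^q(\Ga)\ \to\ \RH^1_{q,\pa}(\Ga,V_n).
$$
He assumes that $\Ga$ is torsion-free, $n$ is even, and $\Sigma$ is the group $\Ga_\pa$ generated by the parabolic elements.
He shows that the map is bijective for $n\ge2$ and has kernel $S_2^{q-1}(\Ga)$ for $n=0$, but does not determine the image for $n=0$.

In this paper we find the image and remove the three assumptions.
Let first $\Sigma=\Ga_\pa$, let the genus $g$ be positive and let $q\ge2$.
We prove that there is an exact sequence
$$
0\to S_2^{q-1}(\Ga)\to S_2^q(\Ga)\to\RH^1_{q,\pa}(\Ga,\R)\tto\Delta\RH^1_{q-2,\pa}(\Ga,\R)\to0,
$$
where $\Delta$ is contraction with the Hodge metric and the last group is read as $\R$ for $q=2$.
So the map is never onto, and the equality $\dim S_2^q(\Ga)=\dim\RH^1_{q,\pa}(\Ga,\R)$, stated in the main theorem of \cite{De} (arXiv version), has to be replaced by
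$$
\dim_\R S_2^q(\Ga)=\dim\RH^1_{q,\pa}(\Ga,\R)+\dim\RH^1_{q-1,\pa}(\Ga,\R)-1.
$$
This agrees with \cite{DS}. For $g=1$ and $q=2$, for instance, the cusp forms have complex dimension $2$ and the cohomology has dimension $3$.
We also give an explicit set of periods whose real parts are coordinates on $S_2^q(\Ga)$.

Now let $\Ga$ be any lattice in ${\rm PSL}_2(\R)$ and $\Sigma$ any normal subgroup.
Write $b(q)$ for the codimension of the $q$-th power of the augmentation ideal of $\C[\Ga/\Sigma]$.
In this generality the natural map includes the non-cuspidal forms,
$$
\Phi^q:\ M_k^q\oplus\overline{S_k^q}\ \to\ \RH^1_q(\Ga,\Sigma,V_{k-2}).
$$
For $k\ge3$ an induction as in \cite{De} shows that it is bijective.
Its cuspidal part, however, can fail to be onto the parabolic cohomology, and Theorem \ref{high} gives the defect.
For $\Sigma=1$, even $k\ge4$ and at least two cusps, it is onto exactly when $q\le k-1$.
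For $k=2$, Theorem \ref{two} gives equations for the image and the formulas
$$
\dim\ker\Phi^q=b(q)-b(q-2e)-1,\qquad\dim\coker\Phi^q=b(q-e)-b(q-2e).
$$
Here $e$ is the order up to which the flat bundles of unipotent $\Ga/\Sigma$-modules are holomorphically trivial on the compactified curve.
It equals $1$ as soon as $\Hom(\Ga/\Sigma\Ga_\pa,\C)\ne0$.

Finally, Theorem \ref{real} extends the Eichler cohomology theorem of Knopp and Mawi \cite{Kn,KM}, which holds in every real weight $k$, to higher order.
For $\Sigma\subset\Ga_\pa$ and $q\ge2$ the map fails to be bijective exactly when there are both non-zero cusp forms of weight $k$ and non-zero modular forms of the dual weight $2-k$.
It then behaves as in weight two.

In two situations we decide bijectivity without computing kernel and cokernel separately.
One is the cuspidal part in weight two for $\Sigma\not\supset\Ga_\pa$, where an example shows that the dimension of the kernel jumps with the complex structure.
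The other is Knopp's map for $0<k\le2$ and $\Sigma\not\subset\Ga_\pa$.

The proofs use Serre duality and Quillen's theorem on graded group algebras in place of Poincar\'e series.
The main step is a count of harmonic functions of higher order, Proposition \ref{harm}.
For groups and for nilpotent coverings of compact manifolds the corresponding number is known to be $b(q)-b(q-2)$, see \cite{MPTY,BP}.
The invariant $e$ comes from the cusps.

\section{General groups}

Let $\Ga$ be a finitely generated group with a normal subgroup $\Sigma$.
We use the notation of \cite{De} with complex coefficients.
So $A=\C[\Ga]$, the augmentation ideals of $\Ga$ and $\Sigma$ are $I$ and $I_\Sigma$, and $J_q=I^q+AI_\Sigma$.
We put $J_q=A$ for $-\infty\le q\le0$ and
$$
B_q=A/J_q,\qquad b(q)=\dim B_q,\qquad U_q=J_q/J_{q+1},\qquad U=\bigoplus_{q\ge0}U_q.
$$
The \emph{valuation} of $a\in A$ is the supremum of all $q$ with $a\in J_q$.
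For $a=\sum a_\ga\ga$ let $\bar a=\sum\bar a_\ga\ga$ and $a^*=\sum\bar a_\ga\ga^{-1}$.
Both operations pass to $B_q$ and to the graded algebra $U$.
If $U_1=0$, then $B_q=\C$ for all $q\ge1$ and higher order gives nothing new.

\begin{lemma}\label{domain}
The algebra $U$ has no zero divisors. In particular, valuations add under multiplication, and $\dim aB_q=b(q-\ell)$ if $a$ has valuation $\ell$.
If $\beta_1,\dots,\beta_r\in U$ are not all zero, then $\sum_\nu\beta_\nu^*\beta_\nu\ne0$.
\end{lemma}

\prf
By Quillen's theorem \cite{Q}, $U$ is the universal enveloping algebra of the complexified Lie algebra $\mathfrak u$ of the lower central series of $\Ga/\Sigma$.
The Poincar\'e-Birkhoff-Witt filtration has the symmetric algebra of $\mathfrak u$ as its graded algebra, whence the first claim.
One has $x^*=-\bar x$ on $U_1$, and therefore on $\mathfrak u$, which is generated by $U_1$.
Let $d$ be the largest filtration degree of the $\beta_\nu$ and let $P_\nu$ be their symbols of degree $d$.
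The symbol of degree $2d$ of the sum is $(-1)^d\sum_\nu\bar P_\nu P_\nu$.
In a real basis of $\mathfrak u$ this is a polynomial which is non-zero at some real point.
\qed

Write $E^\vee$ for the contragredient of a module $E$.
By \cite[Section 1]{De},
\begin{align*}
\RH^1_q(\Ga,\Sigma,V)&=\Ext^1_A(B_q,V)=\RH^1(\Ga,B_q^\vee\otimes V)\\
&=\Hom_A(J_q,V)\big/\{m\mapsto mv:\ v\in V\}.
\end{align*}
We call an $A$-module \emph{unipotent} if it has finite dimension and is killed by some $J_q$.
Its composition factors are trivial.
So, by induction on the dimension, a natural transformation between left exact functors on unipotent modules is injective if it is injective for the module $\C$.
For exact functors the same holds with ``bijective''.

Let $F$ be a linear, left exact functor from unipotent modules to vector spaces with $h=\dim F(\C)<\infty$.
Then $\dim F(E)\le h\dim E$, and we call $E$ \emph{full} if equality holds.
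Direct sums and submodules of full modules are full.

\begin{lemma}\label{full}
For $q\ge1$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item All unipotent modules killed by $J_q$ are full.
\item $B_q^\vee$ is full.
\item $F(B_q)\to F(\C)$ is onto.
\item $F(B_q^\vee)\to F(U_{q-1}^\vee)$ is onto.
\end{enumerate}
If they hold, then $F$ is exact on the modules killed by $J_q$.
\end{lemma}

The supremum of these $q$ will be called the \emph{threshold} of $F$. It lies in $\{1,2,\dots,\infty\}$.

\medskip
\prf
We may assume $U_1\ne0$.
By counting dimensions, (a) implies exactness, hence (c) and (d).
Every unipotent module killed by $J_q$ embeds into a sum of copies of $B_q^\vee$, so (b) implies (a).

Assume (d) and let $1\le r\le q$.
Right multiplication by an element of valuation $q-r$ embeds $B_r$ into $B_q$ and $U_{r-1}$ into $U_{q-1}$.
The latter embedding splits, as both modules are trivial.
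So (d) holds for $r$ too, and the sequences $0\to B_{r-1}^\vee\to B_r^\vee\to U_{r-1}^\vee\to0$ give (b).

Assume (c) and choose a linear section $\iota:F(\C)\to F(B_q)$.
If $J_qE=0$ and $v\in E$, let $\rho_v:B_q\to E$ be the map $a\mapsto av$.
Then $f\otimes v\mapsto F(\rho_v)\iota(f)$ is a natural map $F(\C)\otimes E\to F(E)$.
It is the identity for $E=\C$, so it is always injective. This gives (a).
\qed

\begin{lemma}\label{rankone}
Suppose that $h=1$ and that there is a natural map $F(E)\to E$ which is non-zero for $E=\C$.
Then this map is injective, and $F(E')=E'\cap F(E)$ for every submodule $E'\subset E$.
If $t$ is the threshold of $F$, then
$$
F(B_q)=J_{q-t}/J_q.
$$
\end{lemma}

\prf
Injectivity follows from the case $E=\C$.
An element of $E'\cap F(E)$ maps to zero in $F(E/E')\subset E/E'$, so it lies in $F(E')$.
By Lemma \ref{full} we have $1\in F(B_r)$ if and only if $r\le t$.
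Let $a\in A$ have valuation $\ell<q$.
Right multiplication by $a$ embeds $B_{q-\ell}$ into $B_q$ and sends $1$ to $a$.
Hence $a\in F(B_q)$ if and only if $q-\ell\le t$.
\qed

\section{Fuchsian groups}

From now on $\Ga$ is a discrete subgroup of ${\rm PSL}_2(\R)$ of finite covolume, possibly cocompact and possibly with torsion, and $\Sigma$ is any normal subgroup.
Let $X$ be the compactification of $\Ga\backslash\H$, of genus $g$ and with $s\ge0$ cusps.
We fix standard generators of $\Ga$, namely $\ga_1,\dots,\ga_{2g}$ together with elliptic and parabolic elements.
For a cusp $c$ let $p_c$ generate the stabilizer $\Ga_c$, and let $\sigma_c\in{\rm PSL}_2(\R)$ be such that $\sigma_c^{-1}p_c\sigma_c$ is $z\mapsto z+1$.
Let
$$
\ell_c\in\{1,2,\dots,\infty\}
$$
be the valuation of $p_c-1$. It is infinite if $\Sigma\supset\Ga_\pa$.
Sums over $c$ run over the $s$ classes of cusps.
Note that elements of finite order act trivially on unipotent modules.

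\subsection{Cusp forms}

A function $f$ on $\H$ is \emph{moderate} if for every cusp $c$ there is $C>0$ such that $f(\sigma_c(x+iy))=O(y^C)$ as $y\to\infty$, locally uniformly in $x$.
It is \emph{decaying} if the same holds with $O(\exp(-y/C))$.
For differential forms these words refer to the coefficients.

A \emph{factor} of weight $k\in\R$ is a holomorphic factor of automorphy $j(\ga,z)$ for $\Ga$ with $|j(\ga,z)|=|\ga'(z)|^{-k/2}$.
This is the same as a unitary multiplier system.
The standard factor of weight two is $j_2(\ga,z)=\ga'(z)^{-1}$, and the \emph{dual factor} $j^\dagger=j_2/j$ has weight $2-k$.
A factor defines a left action on functions by $(\ga^{-1}f)(z)=j(\ga,z)^{-1}f(\ga z)$.

For a unipotent module $E$ let $M(j,E)$ be the space of moderate holomorphic maps $f:\H\to E$ with $f(\ga z)=j(\ga,z)\,\ga(f(z))$, and let $S(j,E)$ be the subspace of decaying maps.
These are left exact functors.
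Evaluation at $1\in B_q$ identifies
$$
M^q(j)=M(j,B_q^\vee)\quad\text{and}\quad S^q(j)=S(j,B_q^\vee)
$$
with the spaces of moderate, respectively decaying, holomorphic functions killed by $J_q$.
For $\Sigma=\Ga_\pa$ the latter are the cusp forms of order $q$ of \cite{De}.
We omit $q$ if $q=1$, and we put $h=\dim S(j)$ and $h^\dagger=\dim M(j^\dagger)$.

\begin{lemma}\label{RR}
For every unipotent module $E$,
\begin{equation}\label{eqRR}
\dim S(j,E)-\dim M(j^\dagger,E^\vee)=(h-h^\dagger)\dim E.
\end{equation}
The functors $S(j,\cdot)$ and $M(j^\dagger,\cdot)$ have the same threshold $e(j)$. It is infinite if $hh^\dagger=0$.
\end{lemma}

\prf
The defining conditions make sense over open subsets of $X$ and give sheaves ${\cal S}(j,E)$ and ${\cal M}(j^\dagger,E^\vee)$.
For $E=\C$ these are line bundles, and $(f_1,f_2)\mapsto f_1f_2\,dz$ is a perfect pairing into the canonical bundle.
Indeed, at a cusp the orders of the two local generators lie in $(0,1]$ and $[0,1)$ and their sum is an integer, so it is $1$.
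At an elliptic point of order $m$ their orders on $\H$ lie in $[0,m-1]$ and their sum is $-1$ modulo $m$, so it is $m-1$.

Locally, the general case is a direct sum of copies of this one.
This is clear away from the cusps, since the stabilizers act trivially on $E$.
If $p_c$ acts as $\exp N$ with $N$ nilpotent, one multiplies by $\exp(-(\sigma_c^{-1}z)N)$, as in Deligne's canonical extension \cite{Del}. This does not affect the growth conditions.
These trivializations are natural in $E$ and respect duals.
So the two sheaves are vector bundles, Serre dual to each other and exact in $E$.
Now \eqref{eqRR} is the additivity of the Euler characteristic.

By \eqref{eqRR}, $E$ is full for $S(j,\cdot)$ if and only if $E^\vee$ is full for $M(j^\dagger,\cdot)$.
For the zero functor every module is full.
\qed

\subsection{Harmonic functions}

We regard the elements of $M_2(E)=M(j_2,E)$ and $S_2(E)=S(j_2,E)$ as equivariant $1$-forms $f\,dz$.
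Let $\bar S_2(E)=\overline{S_2(\bar E)}$ be the space of decaying antiholomorphic equivariant $1$-forms, and let $M_0(E)=M(1,E)$.
The functors $S_2$, $\bar S_2$ and $M_0$ have the same threshold
$$
e=e(j_2).
$$
We write $M_2^q$, $S_2^q$, $\bar S_2^q$ for the values at $B_q^\vee$.

Let $\CH(E)$ be the space of equivariant maps $u:\H\to E$ with $du\in M_2(E)\oplus\bar S_2(E)$.
These maps are moderate, and $M_0(E)\subset\CH(E)$.
As before, $\CH^q=\CH(B_q^\vee)$ is a space of scalar functions killed by $J_q$.
The classical Eichler-Shimura theorem in weight two says that the pairing $(x,du)\mapsto xu$ identifies $M_2(\C)\oplus\bar S_2(\C)$ with the dual of $I/I^2$.
In particular $\CH(\C)=\C$.
So evaluation at a fixed point $z_0\in\H$ makes Lemma \ref{rankone} applicable to $M_0$ and to $\CH$.

Let $\om_1,\dots,\om_g$ be an orthonormal basis of $S_2(\C)$ for $(\om,\om')=i\int_X\om\wedge\bar\om'$.
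There are $x_1,\dots,x_g\in I$, unique modulo $I^2$, such that
\begin{equation}\label{eqx}
\db u=\sum_\nu(x_\nu u)\,\bar\om_\nu\qquad\text{whenever } du\in M_2(\C)\oplus\bar S_2(\C).
\end{equation}
They do not depend on $\Sigma$. We define the \emph{Laplace element}
$$
\la=x_1\bar x_1+\dots+x_g\bar x_g\ \in\ I^2.
$$

\begin{lemma}\label{e}
\begin{enumerate}[\rm (a)]
\item One has $\dim S_2^q=g\,b(q)-b(q-e)$.
\item One has $e=1$ if and only if some $x_\nu$ is non-zero in $U_1$, and then $\la$ has valuation $2$. This is the case if $\Hom(\Ga/\Sigma\Ga_\pa,\C)\ne0$.
\item Let $\Sigma\subset\Ga_\pa$. If $m_\nu\in U$ and $\sum_\nu x_\nu m_\nu=0$ in $U$, then all $m_\nu$ vanish.
\end{enumerate}
\end{lemma}

\prf
(a) Lemma \ref{rankone} gives $\dim M_0(B_q)=b(q)-b(q-e)$. Now apply \eqref{eqRR}.

(b) By Lemma \ref{full}\,(d) for $M_0$, we have $e\ge2$ if and only if every element of $U_1^\vee$ is the period homomorphism of a form in $M_2(\C)$.
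By \eqref{eqx} this means that all $x_\nu$ vanish in $U_1$.
In $U_2$ we have $\la=-\sum_\nu(\bar x_\nu)^*\bar x_\nu$, so Lemma \ref{domain} gives the valuation.
A non-zero real homomorphism which kills $\Ga_\pa$ belongs to a form $\om+\bar\om$ with $0\ne\om\in S_2(\C)$, and this form is not holomorphic.

(c) Killing $\ga_1,\ga_3,\dots,\ga_{2g-1}$ and the elliptic and parabolic generators maps $\Ga/\Sigma$ onto a free group of rank $g$, and $U$ onto a tensor algebra on $g$ generators.
The images of the $x_\nu$ are a basis of its part of degree one.
Otherwise \eqref{eqx} would give a non-zero holomorphic differential on $X$ whose periods along $\ga_1,\ga_3,\dots,\ga_{2g-1}$ vanish.
So the $x_\nu$ freely generate a subalgebra $T$ of $U$.
It is the enveloping algebra of a Lie subalgebra of $\mathfrak u$, so $U$ is a free left $T$-module by the Poincar\'e-Birkhoff-Witt theorem.
This reduces the claim to the case $m_\nu\in T$, where it is clear.
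\qed

Part (a) of the next lemma is the obstruction to second order forms which appears, for $\Sigma=\Ga_\pa$, in \cite{DO}.

\begin{lemma}\label{trace}
\begin{enumerate}[\rm (a)]
\item If $\om$ is a decaying holomorphic $1$-form on $\H$ with $I^2\om=0$, then $\sum_\nu(x_\nu\om,\om_\nu)=0$.
\item If $u\in\CH^3$, then $\la u=0$.
\end{enumerate}
\end{lemma}

\prf
(a) The map $x\mapsto(x\om,\om_\nu)$ is a functional on $I/I^2$.
So it equals $x\mapsto xu_\nu$ for some $u_\nu$ with $du_\nu\in M_2(\C)\oplus\bar S_2(\C)$.
The form $\om-\sum_\nu u_\nu\om_\nu$ is invariant and decaying.
Stokes' theorem and \eqref{eqx} give
$$
0=i\sum_\nu\int_X\om_\nu\wedge du_\nu=\sum_\nu x_\nu u_\nu=\sum_\nu(x_\nu\om,\om_\nu).
$$
(b) We have $I^2u\subset\CH^1=\C$, so (a) applies to the complex conjugate $\om$ of $\db u$.
By \eqref{eqx}, the conjugate of $x_\nu\om$ is $\db(\bar x_\nu u)=\sum_\mu(x_\mu\bar x_\nu u)\bar\om_\mu$.
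Thus $(x_\nu\om,\om_\nu)$ is the conjugate of $x_\nu\bar x_\nu u$.
\qed

\begin{lemma}\label{dbar}
Let $\eta$ be a smooth equivariant $(0,1)$-form with values in a unipotent module $E$, which near each cusp is antiholomorphic and decaying.
Then $\eta=\db u$ for a smooth, moderate, equivariant $u$ if and only if $\int_X\om\wedge\eta=0$ for all $\om\in S_2(E^\vee)$.
A smooth, moderate, equivariant $u$ with $\db u\in\bar S_2(E)$ lies in $\CH(E)$.
\end{lemma}

\prf
The condition is necessary by Stokes' theorem.
Near a cusp $c$ the integral $\int_c^z\eta$ is a decaying $\Ga_c$-equivariant solution.
Near an elliptic point one gets an equivariant solution by averaging a local one.
After cutting off these solutions and subtracting their $\db$-derivatives, we may assume that $\eta$ vanishes near the cusps and elliptic points.
Then $\eta$ is a smooth form on $X$ with values in the bundle ${\cal M}(1,E)$, and Serre duality provides a smooth section $u$, which is moderate.
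For the last claim put $\eta=\db u$. Then $u-\int_c^z\eta$ is holomorphic and moderate near $c$, and so is its derivative $\partial u$.
\qed

\begin{proposition}\label{harm}
The threshold of $\CH$ is $2e$, and
$$
\dim\CH^q=b(q)-b(q-2e).
$$
\end{proposition}

\prf
By Lemma \ref{dbar} the sequence
\begin{equation}\label{eqH}
0\to M_0(E)\to\CH(E)\tto\db\bar S_2(E)\tto\pi S_2(E^\vee)^\vee
\end{equation}
is exact, where $\pi$ is given by integration.
With \eqref{eqRR} we get
$$
\dim\CH(E)=\dim S_2(E^\vee)+\dim\bar S_2(E)-\operatorname{rank}\pi-(g-1)\dim E.
$$
If $E$ is defined over $\R$, complex conjugation shows that the right hand side is the same for $E$ and for $E^\vee$.
So $\dim\CH^q=\dim\CH(B_q)$, and by Lemma \ref{rankone} it suffices to find the threshold.
As $M_0\subset\CH$, we may assume $e<\infty$.

We first lift the constant $1\in\CH(\C)$ to $\CH(B_{2e})$.
It lifts to $u_0\in M_0(B_e)$.
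Using a partition of unity, lift $u_0$ to a smooth section $u_1$ of ${\cal M}(1,B_{2e})$ which is holomorphic near the cusps.
Then $\db u_1$ has values in $E'=J_e/J_{2e}$, a module killed by $J_e$.
On such modules $\pi$ is a transformation of exact functors.
It is bijective for $\C$, hence for $E'$.
So there is $\eta\in\bar S_2(E')$ such that $\eta-\db u_1$ is orthogonal to $S_2(E'^\vee)$.
Lemma \ref{dbar} gives an $E'$-valued $u_2$ with $\db u_2=\eta-\db u_1$, and $u_1+u_2\in\CH(B_{2e})$ is the required lift.

Suppose now that $1$ has a lift $u\in\CH(B_{2e+1})$, and put $\eta=\db u$.
Since $B_e$ is full for $M_0$, we have $\CH(B_e)=M_0(B_e)$.
So $\eta$ has values in $J_e/J_{2e+1}$, and modulo $J_{e+1}$ it equals $\sum_\nu\beta_\nu\bar\om_\nu$ with $\beta_\nu\in U_e$.
The $\beta_\nu$ are not all zero, because $1$ does not lift to $M_0(B_{e+1})$.
We have $u(\ga z)^*=u(z)^*\ga^{-1}$.
Therefore the product $u^*\eta$, formed in the algebra $B_{2e+1}$, is an invariant decaying $1$-form.
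As $\eta$ is closed and of type $(0,1)$,
$$
d(u^*\eta)=\partial(u^*)\wedge\eta=\sum_{\mu,\nu}\beta_\mu^*\beta_\nu\ \om_\mu\wedge\bar\om_\nu.
$$
Stokes' theorem gives $\sum_\nu\beta_\nu^*\beta_\nu=0$ in $U_{2e}$, which contradicts Lemma \ref{domain}.
\qed

\subsection{Parabolic cohomology}

Let $\RH^1_{q,\pa}(\Ga,\Sigma,V)$ consist of the classes in $\RH^1(\Ga,B_q^\vee\otimes V)$ which vanish on every $\Ga_c$.
Suppose $\Sigma\supset\Ga_\pa$. Then the restriction to $\Ga_c$ lies in $\Hom(B_q,\RH^1(\Ga_c,V))$, and its value at $\ga$ corresponds to the value at $1$ for the cusp $\ga^{-1}c$.
So the condition is that the restrictions to $\RH^1(\Ga_c,V)$ vanish for all cusps, which is the definition of \cite{De}.

We recall two consequences of Poincar\'e duality for a module $W$ of finite dimension, with coinvariants $W_\Ga$.
If $s=0$, then $\RH^2(\Ga,W)=W_\Ga$.
If $s>0$, then $\RH^2(\Ga,W)=0$ and $\RH^1(\Ga,W)\to\bigoplus_c\RH^1(\Ga_c,W)$ has cokernel $W_\Ga$, so that
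\begin{equation}\label{eqpar}
\dim\RH^1(\Ga,W)-\dim\RH^1_\pa(\Ga,W)=\sum_c\dim W^{\Ga_c}-\dim W_\Ga.
\end{equation}

\begin{lemma}\label{dim}
\begin{enumerate}[\rm (a)]
\item If $p_c$ acts on $V$ as one unipotent Jordan block of size $n+1$, then
$\dim(B_q^\vee\otimes V)^{\Ga_c}=b(q)-b(q-(n+1)\ell_c)$.
\item If $s>0$, then $\dim\RH^1_q(\Ga,\Sigma,\C)=(2g-2+s)b(q)+1$.
\item If $U_1\ne0$, then
$$
\dim\RH^1_{q,\pa}(\Ga,\Sigma,\C)=(2g-1)b(q)-b(q-1)+1+\sum_cb(q-\ell_c).
$$
\end{enumerate}
\end{lemma}

\prf
The space $\Hom_{\Ga_c}(B_q,V)$ is dual to $B_q/(p_c-1)^{n+1}B_q$, so (a) follows from Lemma \ref{domain}.
The module $W=B_q^\vee$ defines a local system on $\Ga\backslash\H$ of Euler characteristic $(2-2g-s)b(q)$, and $W^\Ga=\C$.
This gives (b).
If $U_1\ne0$, then $W_\Ga$ is dual to $B_q^\Ga=U_{q-1}$, again by Lemma \ref{domain}.
Now (c) follows from the Euler characteristic if $s=0$, and from (a), (b) and \eqref{eqpar} if $s>0$.
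\qed

\section{Eichler-Shimura map}

\subsection{Integral weights}

Let $k=n+2\ge2$ be an integer.
Let $\chi$ be a character of finite order of the preimage of $\Ga$ in ${\rm SL}_2(\R)$ with $\chi(-1)=(-1)^k$.
For $\ga$ with lower row $(c_\ga,d_\ga)$ put $j(\ga,z)=\chi(\ga)(c_\ga z+d_\ga)^k$, and write $M_k^q(\chi)$ and $S_k^q(\chi)$ for $M^q(j)$ and $S^q(j)$.
Let $V_n$ be the module of homogeneous complex polynomials of degree $n$ in $T_1,T_2$, and let $V=V_n\otimes\chi$.
The map
$$
f\ \mapsto\ \om(f)=f(z)(T_1-zT_2)^n\,dz
$$
to closed $V$-valued forms is $\Ga$-equivariant.
If $du$ is a closed $V$-valued form killed by $J_q$, then $mu$ is constant for $m\in J_q$, and $m\mapsto mu$ defines a class in $\RH^1_q(\Ga,\Sigma,V)$.
Applying this to $\om(f_1)+\overline{\om(f_2)}$ we get
$$
\Phi^q:\ M_k^q(\chi)\oplus\overline{S_k^q(\bar\chi)}\ \to\ \RH^1_q(\Ga,\Sigma,V).
$$
This is the case $E=B_q^\vee$ of the natural transformation which sends an equivariant form with values in $E\otimes V$ to its class in $\RH^1(\Ga,E\otimes V)$.
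A decaying form has the $\Ga_c$-equivariant primitive $\int_c^z$, so $\Phi^q$ restricts to
$$
\ph^q:\ S_k^q(\chi)\oplus\overline{S_k^q(\bar\chi)}\ \to\ \RH^1_{q,\pa}(\Ga,\Sigma,V).
$$
In the situation of \cite{De} this is the complexification of the map defined there, up to the factor $2\pi i$ in $\om(f)$.
The classical theorem, see \cite{Gun} and \cite[Chapter 8]{Sh}, says that $\Phi^1$ and $\ph^1$ are bijective.
(One reduces to $\chi=1$ by passing to a normal subgroup of finite index.)

\begin{theorem}\label{high}
Let $(k,\chi)\ne(2,1)$.
Then $\Phi^q$ is bijective for all $\Sigma$ and $q$.
The map $\ph^q$ is injective and
$$
\dim\coker\ph^q={\sum_c}'\,b\big(q-(k-1)\ell_c\big),
$$
where the sum runs over the classes of cusps at which $p_c$ acts unipotently on $V$.
So $\ph^q$ is bijective if and only if $q\le(k-1)\ell_c$ at all these cusps.
\end{theorem}

\prf
There are no non-zero modular forms of negative weight, nor of weight zero with non-trivial factor.
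So by Lemma \ref{RR} the source of our natural transformation is exact in $E$.
We have $V^\Ga=V_\Ga=0$, for $n\ge1$ because lattices are Zariski dense.
Hence $\RH^0$ and $\RH^2$ vanish for all $E\otimes V$, and the target is exact too.
As the transformation is bijective for $E=\C$, so is $\Phi^q$.

Let $s'$ be the number of terms of the sum.
At the other cusps, $p_c$ has no fixed vector in $B_q^\vee\otimes V$.
By \eqref{eqpar} and Lemma \ref{dim}\,(a), the parabolic cohomology has codimension $s'b(q)-\sum_c'b(q-(k-1)\ell_c)$.
For $q=1$ this shows that $S_k^1(\chi)$ has codimension $s'$ in $M_k^1(\chi)$.
By exactness $S_k^q(\chi)$ has codimension $s'b(q)$ in $M_k^q(\chi)$, and the formula follows.
\qed

\subsection{Weight two}

Now let $(k,\chi)=(2,1)$ and $q\ge2$.
Here $\RH^1_q(\Ga,\Sigma,\C)$ is the dual of $J_q/IJ_q$ and contains $U_q^\vee$.
Define
$$
\Delta:\ \RH^1_q(\Ga,\Sigma,\C)\to U_{q-2}^\vee,\qquad(\Delta\phi)(m)=\phi(\la m).
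$$
This makes sense because $\la J_{q-2}\subset J_q$ and $\la J_{q-1}\subset IJ_q$.
It depends only on $\la$ modulo $I^3$.

\begin{theorem}\label{two}
Let $\Sigma$ be any normal subgroup.
\begin{enumerate}[\rm (a)]
\item The kernel of $\Phi^q$ is $d\CH^q$, of dimension $b(q)-b(q-2e)-1$. The cokernel has dimension $b(q-e)-b(q-2e)$.
\item There is $\Lambda\in\la+I^3$, independent of $\Sigma$, such that $\Lambda J_{q-2e}\subset J_q$ and the image of $\Phi^q$ is the annihilator of $\Lambda J_{q-2e}$.
\item If $e=1$, the following sequence is exact:
$$
0\to\C\to\CH^q\tto dM_2^q\oplus\bar S_2^q\tto{\Phi^q}\RH^1_q(\Ga,\Sigma,\C)\tto\Delta U_{q-2}^\vee\to0.
$$
\end{enumerate}
\end{theorem}

\prf
(a) We have $\Phi^q(du)=0$ if and only if $J_qu=0$, so Proposition \ref{harm} gives the kernel.
For the cokernel we have to show that the dimension of the source exceeds that of the target by $b(q)-b(q-e)-1$.
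If $s>0$, there are no cusp forms of weight zero, so $\dim M_2^q=(g-1+s)b(q)$ by Lemma \ref{RR}.
The claim then follows from Lemmas \ref{e}\,(a) and \ref{dim}\,(b).
If $s=0$ and $U_1\ne0$, then $M_2^q=S_2^q$ and $e=1$, and we use Lemma \ref{dim}\,(c) instead.
If $U_1=0$, then $e=\infty$ and the claim is classical.

(b) We first work with the trivial normal subgroup.
Let $K=\CH((A/I^{q+1})^\vee)$.
By Lemma \ref{rankone}, sending $u$ to the functional $a\mapsto(au)(z_0)$ embeds $K$ into $(A/I^{q+1})^\vee$.
The annihilator $\mathfrak a\subset A$ of $K$ is a right ideal. We claim that
\begin{equation}\label{eqa}
\mathfrak a=\Lambda A+I^{q+1}\quad\text{for some }\Lambda\in\la+I^3.
\end{equation}
If $g=0$, the threshold is infinite and $\Lambda=0$ will do.
Let $g\ge1$.
By Lemma \ref{e}\,(b) and Proposition \ref{harm}, $\dim\mathfrak a/I^{q+1}=\dim A/I^{q-1}$.
The space $\mathfrak a+I^3$ is the annihilator of $K\cap(A/I^3)^\vee=\CH((A/I^3)^\vee)$, so it contains $\la$ by Lemma \ref{trace}\,(b).
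Choose $\Lambda\in\mathfrak a\cap(\la+I^3)$.
As $\la\notin I^3$, Lemma \ref{domain} shows that the image of $\Lambda A$ in $A/I^{q+1}$ also has dimension $\dim A/I^{q-1}$.
This proves \eqref{eqa}.

We return to the given $\Sigma$.
For $r\le q+1$, Lemma \ref{rankone} gives $\CH^r=K\cap B_r^\vee=(A/(J_r+\Lambda A))^\vee$.
So $\Lambda\in J_r$ if and only if $B_r^\vee$ is full for $\CH$, that is, if and only if $r\le2e$.
By Lemma \ref{domain} it follows that $\Lambda m\in J_q$ if and only if $m\in J_{q-2e}$. Hence
$$
\mathfrak a\cap J_q=\Lambda J_{q-2e}+I^{q+1}.
$$
Let $\phi\in\Hom_A(J_q,\C)$. It vanishes on $I^{q+1}$.
So it vanishes on $\Lambda J_{q-2e}$ if and only if it extends to a functional on $A/\mathfrak a$, that is, if and only if there is $u\in K$ with $\phi(m)=(mu)(z_0)$ for all $m\in J_q$.
This holds if $\phi=\Phi^q(du)$.
Conversely, given such a $u$ and $m\in J_q$, the function $mu-\phi(m)\in K$ vanishes on the orbit of $z_0$, so it is zero.
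Then $J_q\,du=0$ and $\phi=\Phi^q(du)$.

(c) Since $I^3J_{q-2}\subset IJ_q$, part (b) says that the image is $\ker\Delta$.
Multiplication by $\la$ embeds $U_{q-2}$ into $U_q$, so $\Delta$ already maps $U_q^\vee$ onto $U_{q-2}^\vee$.
\qed

\begin{proposition}\label{cusp}
Let $U_1\ne0$.
\begin{enumerate}[\rm (a)]
\item If $\Sigma\supset\Ga_\pa$, then $e=1$ and the following sequence is exact:
$$
0\to\C\to\CH^q\tto dS_2^q\oplus\bar S_2^q\tto{\ph^q}\RH^1_{q,\pa}(\Ga,\Sigma,\C)\tto\Delta U_{q-2}^\vee\to0.
$$
\item For any $\Sigma$, the map $\ph^q$ is injective if and only if $\Hom(\Ga/\Sigma\Ga_\pa,\C)=0$. Its index $\dim\ker\ph^q-\dim\coker\ph^q$ equals
$$
b(q)+b(q-1)-1-2b(q-e)-\sum_cb(q-\ell_c).
$$
\end{enumerate}
\end{proposition}

\prf
(a) Lemma \ref{e}\,(b) gives $e=1$.
A class $\phi$ is parabolic if and only if $\phi(p_c-1)=0$ for all cusps.
For $\phi=\Phi^q(du)$ this number is, up to sign, the constant Fourier coefficient of $\partial u$ at $c$.
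So $\Phi^q(du)$ is parabolic if and only if $\partial u\in S_2^q$.
As $U_q^\vee$ consists of parabolic classes, the claim follows from Theorem \ref{two}\,(c) and its proof.

(b) The kernel is the unipotent module of all decaying $du$ with $u\in\CH^q$.
It is non-zero if and only if it contains a non-zero invariant form.
Its invariant forms are those elements of $S_2(\C)\oplus\bar S_2(\C)$ whose periods vanish on $\Sigma$, and they correspond to the homomorphisms $\Ga/\Sigma\Ga_\pa\to\C$.
The index is given by Lemmas \ref{e}\,(a) and \ref{dim}\,(c).
\qed

We now take $\Sigma=\Ga_\pa$ and $g\ge1$.
Then $U$ is the graded algebra of the fundamental group of $X$.
It is generated by $t_\nu=\ga_\nu-1$, $1\le\nu\le2g$, and these satisfy $\sum_{\nu=1}^g[t_{2\nu-1},t_{2\nu}]=0$.
Call a word in the $t_\nu$ \emph{reduced} if it does not contain $t_1t_2$.
By \cite[Lemma 2.1 and Theorem 2.5\,(a)]{De}, the number $N(r)$ of reduced words of length $r$ equals $\dim U_r$, and $\RH^1_{r,\pa}(\Ga,\R)$ is the space of real points of $U_r^\vee$.
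We use the latter as a definition for $r=0$.
Let $W_q\subset\Z[\Ga]$ be the set of reduced words of length $1,\dots,q$ which do not begin with $t_2t_2$.

\begin{theorem}\label{par}
Let $\Sigma=\Ga_\pa$ and $g\ge1$.
\begin{enumerate}[\rm (a)]
\item The real Eichler-Shimura map $f\mapsto\ph^q(\Re\om(f))$ lies in an exact sequence
$$
0\to S_2^{q-1}\to S_2^q\to\RH^1_{q,\pa}(\Ga,\R)\tto\Delta\RH^1_{q-2,\pa}(\Ga,\R)\to0.
$$
In particular $\dim_\R S_2^q=N(q)+N(q-1)-1$.
\item For $f\in S_2^q$ extend $\ga\mapsto\Re\int_{z_0}^{\ga^{-1}z_0}f(z)\,dz$ to a linear form $P_f$ on $\R[\Ga]$. Then
$$
S_2^q\ \to\ \R^{W_q},\qquad f\mapsto\big(P_f(w)\big)_{w\in W_q},
$$
is an isomorphism of real vector spaces.
\end{enumerate}
\end{theorem}

\prf
(a) If $u\in\CH^q$, then $J_{q-1}u\subset\CH^1=\C$, so $du\in S_2^{q-1}\oplus\bar S_2^{q-1}$.
Conversely, a primitive of such a form is killed by $I^q$ and fixed by every parabolic element, so it lies in $\CH^q$.
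This gives the kernel.
The image of $\ph^2$ is the hyperplane $\la^\perp$ in $U_2^\vee$, and it is stable under conjugation.
So $\bar\la$ is a multiple of $\la$ in $U_2$.
Both have the same non-zero symbol $\sum_\nu(\Re x_\nu)^2+(\Im x_\nu)^2$, hence $\bar\la=\la$ in $U_2$.
By \eqref{eqx} this symbol is a multiple of the Hodge metric on $\RH^1(X,\R)$.
Now take real points in Proposition \ref{cusp}\,(a).
The dimension follows by summing $N(r)-N(r-2)$ over $1\le r\le q$, where $N(-1)=0$.

(b) There are $N(r)-N(r-2)$ words of length $r$ in $W_q$.
So the dimensions agree and it suffices to prove injectivity.
We claim that these words span $U_r/\la U_{r-2}$.
The relation rewrites $t_1t_2$ in terms of words which come later in lexicographic order and contain $t_2$ at most once.
So every word is a combination of reduced words with at most as many letters $t_2$.
The coefficient of $t_2t_2$ in $\la$ is $\sum_\nu|\xi_\nu|^2$, where $\xi_\nu$ is the coefficient of $t_2$ in $x_\nu$.
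It is positive, as the $x_\nu$ and $\bar x_\nu$ span $U_1$.
Hence, modulo $\la w$, a word $t_2t_2w$ is a combination of words with fewer letters $t_2$.
The claim follows by induction on the number of these letters.

Let $f\ne0$ and let $r\le q$ be minimal with $f\in S_2^r$.
The restriction of $P_f$ to $J_r$ is $\ph^r(\Re\om(f))$.
By (a), or by the classical theorem if $r=1$, this is a non-zero functional on $U_r/\la U_{r-2}$.
So $P_f(w)\ne0$ for some $w\in W_q$.
\qed

{\bf Remark.}
In Proposition \ref{cusp}\,(b) the dimension of the kernel is not determined by $g$, $s$, $b$, $e$ and the $\ell_c$.
Let $\Ga\backslash\H$ be the torus $\C/(\Z+i\Z)$, punctured at $0$ and at a point $w$ close to $0$.
Then $\Ga$ is free on a horizontal loop $\ga_1$, a vertical loop $\ga_2$ and a loop $p$ around $0$, chosen so that $p'=[\ga_1,\ga_2]p$ is a loop around $w$.
Let $\Ga/\Sigma$ be the largest two-step nilpotent quotient in which $\ga_1=1$.
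Then $e=\ell_c=1$, and $b$ does not depend on $w$.
Let $\zeta:\H\to\C$ lift the coordinate of the torus and let $v=\Im\zeta$, so that $\ker\ph^2=\C\,dv$.

If $du\in\ker\ph^3$, then $(\ga-1)u=\al(\ga)v+{\rm const}$ with $\al\in\Hom(\Ga/\Sigma,\C)$.
The function $(p-1)u=(p'-1)u$ tends to zero at the fixed points of $p$ and of $p'$.
If $w\notin\R$, then $v$ has different limits there, so $\al(p)=0$.
Then $\al$ is a multiple of $\ga\mapsto(\ga-1)v$, and $\la u=0$ forces $\al=0$.
Thus $\dim\ker\ph^3=1$.

If $w\in\R$, let $dG$ be the differential of the third kind with residues $\pm1$ at $0$ and $w$ and with period zero along $\ga_1$.
Its period along $\ga_2$ is $\pm2\pi iw$, so all its periods are imaginary.
Fix the constant in $G$ so that $u=\Re\int G\,d\zeta$ is $\ga_1$-invariant.
Then $1,v,u$ span a module killed by $I^3$ on which $\ga_1$, and hence $\Sigma$, acts trivially.
As $du$ is decaying, $\dim\ker\ph^3\ge2$.

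\subsection{Real weights}

Let $j$ be any factor, of weight $k\in\R$.
If $s>0$, let $\CP$ be the space of antiholomorphic functions of $\tau\in\H$ which are $O(\exp(C\dist(i,\tau)))$ for some $C$.
This is the complex conjugate of Knopp's module \cite{Kn}.
If $s=0$, let $\CP$ consist of all antiholomorphic functions.
The group acts on $\CP$ through the conjugate of $j^\dagger$.
The kernel $\kappa(z,\tau)=((z-\bar\tau)/i)^{k-2}$ satisfies
$$
\kappa(\ga z,\ga\tau)=j^\dagger(\ga,z)\,\overline{j^\dagger(\ga,\tau)}\,\kappa(z,\tau),
$$
since both sides are holomorphic in $(z,\bar\tau)$ and agree for $z=\tau$.
So for $f\in S(j,E)$ the form $f(z)\kappa(z,\cdot)\,dz$ is equivariant with values in $E\otimes\CP$.
Its periods define a natural transformation
$$
\psi:\ S(j,E)\ \to\ Q(E)=\RH^1(\Ga,E\otimes\CP),
$$
and in particular maps $\psi^q:S^q(j)\to\RH^1_q(\Ga,\Sigma,\CP)$.

The map $\psi^1$ is bijective and $\RH^2(\Ga,\CP)=0$.
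For $s>0$ the first statement is the theorem of Knopp and Mawi \cite{Kn,KM}, and the second holds because $\Ga$ is virtually free.
For $s=0$ the Dolbeault resolution gives $\RH^p(\Ga,\bar\CP)=\RH^p(X,{\cal M}(j^\dagger,\C))$.
The function $\tau\mapsto\int_{z_0}^\tau f(z)\kappa(z,\tau)\,dz$ has the cocycle of $f$ as its coboundary, so the conjugate of $\psi^1(f)$ is the class of $(2y)^{k-2}\bar f\,d\bar z$.
Under Serre duality this is the Petersson product with $f$, and both statements follow.

Recall that $h=\dim S(j)$ and $h^\dagger=\dim M(j^\dagger)$.

\begin{theorem}\label{real}
\begin{enumerate}[\rm (a)]
\item For any $\Sigma$, the map $\psi^q$ is bijective if $q\le e(j)$, and it is neither injective nor surjective if $q>e(j)$.
In particular it is bijective for all $q$ if $hh^\dagger=0$, for instance if $k>2$.
\item Let $hh^\dagger\ne0$ and $\Sigma\subset\Ga_\pa$. Then $e(j)=1$,
$$
\dim S^q(j)=h\,b(q)-h^\dagger b(q-1),
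$$
and for $q\ge2$ there is an exact sequence
$$
0\to S^{q-1}(j)\to S^q(j)\tto{\psi^q}\RH^1_q(\Ga,\Sigma,\CP)\to\big(M(j^\dagger)\otimes U_{q-2}\big)^\vee\to0.
$$
\end{enumerate}
\end{theorem}

\prf
We first show that $\RH^0(\Ga,E\otimes\CP)$ is the conjugate of $M(j^\dagger,\bar E)$.
Elements of $\CP$ are moderate, so it suffices to check, for $s>0$, that a form $f\in M(j^\dagger,\bar E)$ satisfies the bound defining $\CP$.
Write $\tau=\ga z$ with $z$ in a Dirichlet domain with center $o$. Then $\dist(o,z)\le\dist(o,\tau)$ and $\dist(o,\ga o)\le2\dist(o,\tau)$.
The word length of $\ga$ is at most exponential in $\dist(o,\ga o)$, as one sees by pushing the geodesic out of an invariant family of disjoint horoballs.
The norm of $\ga$ on a unipotent module is polynomial in the word length.
The bound now follows from
$$
(\Im\tau)^{1-k/2}|f(\tau)|\le\|\ga\|_{\bar E}\,(\Im z)^{1-k/2}|f(z)|.
$$

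As $\RH^2(\Ga,E\otimes\CP)=0$, the functor $Q$ is right exact and $\dim\RH^1-\dim\RH^0$ is additive in $E$.
With \eqref{eqRR} this gives
\begin{equation}\label{eqQ}
\dim Q(E)=\dim M(j^\dagger,\bar E)+(h-h^\dagger)\dim E=\dim S(j,\bar E^\vee).
\end{equation}
So the left exact functor $F(E)=Q(E^\vee)^\vee$ has threshold $e(j)$.
Let
$$
\rho:\ Q(B_q^\vee)\ \to\ Q(U_{q-1}^\vee)\cong\Hom(U_{q-1},S(j))
$$
be the natural surjection, where the identification is made by $\psi^1$.
By naturality, $\rho\circ\psi^q$ is the map $\theta_q$ given by $\theta_q(f)(m)=mf$, whose kernel is $S^{q-1}(j)$.

(a) If $q\le e(j)$, then $S(j,\cdot)$ and $Q$ are exact on the modules killed by $J_q$, so $\psi^q$ is bijective.
If $\psi^q$ is onto, then so is $\theta_q$, and $q\le e(j)$ by Lemma \ref{full}\,(d).
If $\psi^q$ is injective, then so is $Q(\C)\to Q(B_q^\vee)$.
This is condition (c) of Lemma \ref{full} for $F$, so again $q\le e(j)$.

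(b) Define $D:\Hom(U_{q-1},S(j))\to(M(j^\dagger)\otimes U_{q-2})^\vee$ by
$$
(D\al)(f'\otimes m)=\sum_\nu\big(f'\,\al(x_\nu m)\,dz,\ \om_\nu\big).
$$
Lemma \ref{trace}\,(a), applied to $f'\cdot(mf)\,dz$, shows that $D\circ\theta_q=0$.
The map $D$ is onto.
For suppose that $\sum_lf'_l\otimes m_l$ annihilates its image, with linearly independent $m_l$, and pick $0\ne f\in S(j)$.
Then
$$
\sum_\nu x_\nu\sum_l(f'_lf\,dz,\om_\nu)\,m_l=0\quad\text{in }U_{q-1}.
$$
By Lemma \ref{e}\,(c) all the inner products vanish, so $f_l'f=0$ and $f'_l=0$.

It follows that $\dim S^q(j)/S^{q-1}(j)\le h\dim U_{q-1}-h^\dagger\dim U_{q-2}$, and by summation
$$
\dim S^q(j)\le h\,b(q)-h^\dagger b(q-1).
$$
The opposite inequality follows from \eqref{eqRR}, because $M(j^\dagger,B_q)$ contains $M(j^\dagger)\otimes U_{q-1}$.
So equality holds, $e(j)=1$, and the image of $\theta_q$ is $\ker D$.

The same argument with the roles of $S(j,\cdot)$ and $M(j^\dagger,\cdot)$ interchanged gives $\dim M^q(j^\dagger)=h^\dagger b(q)-h\,b(q-1)$.
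By \eqref{eqQ} we get $\dim Q(B_q^\vee)=h\dim U_{q-1}$.
Hence $\rho$ is bijective, and $D\circ\rho$ completes the exact sequence.
\qed

\end{document}
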